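\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} {\it #2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal rates for the incompressible limit]{Optimal convergence rates for the incompressible limit of porous medium equations with drift and growth}
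\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the distance between solutions of the porous medium equation of exponent $m$, with drift and growth, and their Hele-Shaw limit as $m\to\infty$. In the compressive regime, which contains the usual models of tumor growth and congested transport, the error is $O(\ln m/m)$. This holds in $L^1$ for the density and for the pressure, and in the Wasserstein distance when there is no growth. An example shows that the rate is optimal in all three senses. Without any sign condition we obtain, up to logarithms, the exponent $1/2$ in $L^1$ and $3/4$ in the Wasserstein distance. The best earlier exponents known to us are $1/4$ and $1/2$. The proof combines a level by level linearization with a change of the level variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the limit $m\to\infty$ in the Cauchy problem
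\begin{equation}\label{pme}
\begin{cases}
\partial_t u+\Div (uV)=\Delta u^m+u\,G(x,t,p) & \text{in } Q_T:=\R^d\times(0,T),\\
u(x,0)=u_0(x) & \text{in } \R^d.
\end{cases}
\end{equation}
Here $u=u_m\ge0$ is a density, $p=p_m:=\frac{m}{m-1}u^{m-1}$ is the pressure, $V=V(x,t)$ is a drift and $G$ is a growth rate. The net rate of compression is
$$
g:=G-\Div V.
$$
Our standing assumptions are
\begin{align}
&u_0\in BV(\R^d) \text{ has compact support and } 0\le u_0\le 1,\label{A1}\\
&V \text{ and } G \text{ are smooth for } x\in\R^d,\ t\ge0,\ p\ge0, \text{ and } \partial_pG\le0,\label{A2}\\
&|V(x,t)|\le K(1+|x|) \text{ and } g(x,t,0)\le K \text{ for some } K>0.\label{A3}
\end{align}

For large $m$ the diffusion is negligible where $u<1$ and very strong where $u>1$. In the limit it becomes a constraint, and one finds the Hele-Shaw problem
\begin{equation}\label{hs}
\begin{cases}
\partial_t u_\infty+\Div (u_\infty V)=\Delta p_\infty+u_\infty G(x,t,p_\infty),\qquad u_\infty(\cdot,0)=u_0,\\
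0\le u_\infty\le1,\qquad p_\infty\ge0,\qquad p_\infty(1-u_\infty)=0.
\end{cases}
\end{equation}
For $V=0$ and $G=0$ this is the mesa problem \cite{CaFr87,BeBoHe89}. With growth it is a model for tumors \cite{PeQuVa14}, and with drift a model for crowd motion \cite{MaRoSa10,AlKiYa14}. Convergence has been proved in many settings; see \cite{PeQuVa14,AlKiYa14,KiPoWo19,GuKiMe22,DaSc24}.

Much less is known about the rate. For $G=0$ and $V=-\nabla\Psi$, Alexander, Kim and Yao \cite{AlKiYa14} obtained $m^{-1/24}$ in the Wasserstein distance $W_2$. David, D\k{e}biec and Perthame \cite{DaDePe23} allowed a growth rate independent of $p$. They proved the rate $m^{-1/2}$ in $\dot H^{-1}$ and deduced, for $BV$ data, the rate $m^{-1/4}$ in $L^{4/3}$. David, M\'esz\'aros and Santambrogio \cite{DaMeSa24} reached $m^{-1/2}$ in $W_2$, uniformly in time for suitably convex potentials. Explicit stationary states converge like $1/m$, and these works leave open the true rate for the evolution. We know of no earlier rate for the pressure.

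We determine the rate in the compressive regime. This includes the case $g>0$, which is the setting of the free boundary results in \cite{AlKiYa14,KiPoWo19}, as well as the tumor model of \cite{PeQuVa14} and the mesa problem. Setting
$$
\delta_m:=\frac{\ln m}{m},
$$
our results can be summarized as follows:
$$
\begin{array}{l|c|c|c}
 & \text{earlier results} & \text{any } V,\,G & \text{compressive case}\\ \hline
\text{density in } L^1 & m^{-1/4} & \delta_m^{1/2} & \delta_m\\
\text{pressure in } L^1 & - & \delta_m^{1/2} & \delta_m\\
\text{density in } W_2\ \ (G=0) & m^{-1/2} & \delta_m^{3/4} & \delta_m
\end{array}
$$
The last column is optimal, logarithm included. We do not know whether the middle column is.

The method comes from the theory of continuous dependence on the nonlinearity. After the qualitative results of \cite{BeCr81}, Cockburn and Gripenberg \cite{CoGr99} bounded the $L^1$-distance between solutions with diffusions $\Delta\varphi(u)$ and $\Delta\psi(u)$ by $\|\sqrt{\varphi'}-\sqrt{\psi'}\|_\infty$. Alibaud, Cifani and Jakobsen \cite{AlCiJa14} found the optimal estimates for fractional diffusions by an argument in two steps. They first freeze the level $\xi$ of the solutions, so that the diffusions become linear. They then change the jump variable so that the two operators share one L\'evy measure. Kato's inequality removes the common part, and a $BV$ bound controls what is left.

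Applied directly to $\varphi(u)=u^m$ and $\psi(u)=u^{2m}$, these estimates are useless, since $\|\sqrt{\varphi'}-\sqrt{\psi'}\|_\infty$ grows like $\sqrt m$. We freeze the level, as \cite{AlCiJa14} does, but we change the variable $\xi$ itself. Below a threshold $\kappa\approx1-5\delta_m$ we label the levels by the density, and above it by the pressure. The two frozen diffusions then coincide above $\kappa$ and are $O(m^{-4})$ below it. The difference between the equations has been moved into the time derivative of $(u-\kappa)^+$, a function of size $\delta_m$. Doubling the time variable as in \cite{Kuz76} bounds its contribution by $\delta_m^{1/2}$. In the compressive case we show that the variation of this function along the drift is itself $O(\delta_m)$. This follows from a weighted estimate of Aronson--B\'enilan type \cite{ArBe79} which is uniform in $m$. Related estimates appear in \cite{PeQuVa14,KiZh21,DaSc24,Jac22}. The Wasserstein bounds are then deduced from the bounds on the pressure.

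Section \ref{sec:prelim} collects basic facts, and Section \ref{sec:main} contains the statements. The change of level variable and a Kuznetsov type lemma are given in Section \ref{sec:kuz}. The three theorems are proved in Sections \ref{sec:general}--\ref{sec:wass}, and optimality in Section \ref{sec:optim}. One computation is left to the appendix.

\subsection*{Notation}
We write $a\wedge b=\min(a,b)$ and $a^\pm=\max(\pm a,0)$. The ball of radius $R$ about the origin is $B_R$, and $\D:=\partial_t+V\cdot\nabla$. We fix a smooth function $\varrho\ge0$ with support in $B_1$ and integral one, and set $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$. The letter $C$ denotes constants depending only on $d$, $T$, $V$, $G$ and $u_0$.

\section{Preliminaries}\label{sec:prelim}

In this section $\mu\ge2$ is the exponent in \eqref{pme}, and time runs over $[0,T+1]$. Fix $R_0$ with $\supp u_0\subset B_{R_0-1}$. A datum is \emph{admissible} if it has values in $[0,1]$ and support in $B_{R_0}$. A \emph{solution} is a bounded, nonnegative, compactly supported distributional solution $u\in C([0,T+1];L^1)$ with $u^\mu\in L^2(0,T+1;H^1)$.

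We use the following standard facts; see \cite{Vaz07,Car99}. Each admissible datum gives a unique solution, and the comparison principle holds. Two solutions satisfy Kato's inequality
\begin{equation}\label{kato}
\partial_t|u-\tilde u|+\Div(|u-\tilde u|V)\le\Delta|u^\mu-\tilde u^\mu|+\sgn(u-\tilde u)\big(uG(p)-\tilde uG(\tilde p)\big)
\end{equation}
in the sense of distributions. Where it is positive, the pressure solves
\begin{equation}\label{pressure}
\partial_tp=(\mu-1)\,p\,\big(\Delta p+g(x,t,p)\big)+|\nabla p|^2-V\cdot\nabla p .
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:bounds}
There are $R,P\ge1$, independent of $\mu$ and of the admissible datum, such that $\supp u(\cdot,t)\subset B_R$ and $p\le P$ for $t\le T+1$. Moreover,
\begin{equation}\label{close}
u\le1+C/\mu,\qquad u^{\mu-1}|1-u|+|p-u^\mu|\le C/\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar p=\frac K2(\ell(t)^2-|x|^2)^+$ with $\ell'=3K\ell$. Choose $\ell(0)\ge1$ so large that $\bar p(\cdot,0)\ge2$ on $B_{R_0}$. Where $\bar p>0$, we have $\Delta\bar p+g\le0$ and
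$$
|\nabla\bar p|^2-V\cdot\nabla\bar p\le3K^2\ell^2=\partial_t\bar p .
$$
The corresponding density $\bar u$ has $\bar u^\mu\in C^1$, so it is a supersolution. This gives $R$ and $P$. Finally, \eqref{close} follows from $u^{\mu-1}\le P$ and from $u^{\mu-1}(1-u)\le1/\mu$ for $u\le1$.
\end{proof}

Put $B:=B_{R+1}$. We multiply $V$ and $G$ by a cut-off function that equals one near $\overline B$ and is supported in $B_{R+2}$. We then extend them to the torus $\T$ of side $4(R+2)$. This does not alter the solutions above, and $\partial_p g\le0$ still holds.

Let $w_0$ be a smooth admissible datum and $\iota\in(0,1)$. The periodic problem with datum $w_0+\iota$ has a smooth positive solution, which we call a \emph{regularized solution}. These solutions are equicontinuous for fixed $\mu$ and $w_0$ \cite{DiB83}, so they converge uniformly as $\iota\downarrow0$ to the solution with datum $w_0$. We always take $\iota$ small, depending on $\mu$ and $w_0$. Then $p\le P+1$, the bounds \eqref{close} hold, and $p$ is as small as we wish outside $B$.

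Integrating \eqref{pressure} over $\T$ gives
$$
\frac{\dif}{\dif t}\int p+(\mu-2)\int|\nabla p|^2=\int p\,\big((\mu-1)g+\Div V\big).
$$
Hence
\begin{equation}\label{energy}
\int_0^T\!\!\int|\nabla p|^2\le C\qquad\text{for }\mu\ge3 .
\end{equation}

Next we fix $\zeta\in C^\infty(\T)$ with
$$
\zeta\ge1\ \text{ on }\T,\qquad \Delta\zeta\le-1\ \text{ on }B.
$$
Testing with such a weight is a familiar way to extract information on the pressure from Kato's inequality. Since $\partial_pG\le0$, the last term in \eqref{kato} is at most $C|u-\tilde u|$. Testing \eqref{kato} with $\zeta$ and using Gronwall's lemma, we get for admissible data
\begin{equation}\label{stab}
\|u-\tilde u\|_{C([0,T];L^1)}+\|u^\mu-\tilde u^\mu\|_{L^1(Q_T)}\le C\|u(\cdot,0)-\tilde u(\cdot,0)\|_{L^1}.
\end{equation}

We now prepare the initial datum. Let $m\ge m_0$, with $m_0$ a large absolute constant, and define
\begin{equation}\label{prepared}
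\delta:=\delta_m,\qquad\kappa:=e^{-5\delta}\ge\tfrac12,\qquad w_0:=\kappa\,u_0*\varrho_{1/m}.
\end{equation}
Then $\|w_0-u_0\|_{L^1}\le C\delta$, $|\nabla w_0|\le Cm$ and $|\nabla^2w_0|\le Cm^2$. For $\mu\in[m,2m]$ we have $m^{-10}\le\kappa^\mu\le m^{-5}$. Since $w_0\le\kappa$, the regularized solution with datum $w_0+\iota$ satisfies
\begin{equation}\label{init}
p+|\Delta p|+|\Delta u^\mu|\le Cm^4\,m^{-5}=C/m\qquad\text{at }t=0 .
\end{equation}

\begin{lemma}[$BV$ bounds]\label{lem:bv}
Let $\mu\in[m,2m]$, and let $u$ be the regularized solution with datum $w_0+\iota$. Then
$$
\sup_{t\le T+1}\int_\T\big(|\nabla u|+|\partial_tu|\big)+\int_0^{T+1}\!\!\int_\T\big(|\nabla u^\mu|+|\partial_tu^\mu|\big)\le C.
$$
\end{lemma}

\begin{proof}
Let $\partial$ be one of $\partial_t,\partial_{x_1},\dots,\partial_{x_d}$. The functions $\partial u$, $\partial u^\mu$ and $\partial p$ have the same sign. Differentiating the equation and using $\partial_pG\le0$, we find
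$$
\partial_t|\partial u|+\Div(|\partial u|V)\le\Delta|\partial u^\mu|+C(1+|\partial u|+|\nabla u|).
$$
Outside $B$ we have $|\partial u^\mu|\le|\partial u|$, because $\iota$ is small. Testing with $\zeta$ therefore gives
$$
\frac{\dif}{\dif t}\int\zeta|\partial u|+\int|\partial u^\mu|\le C\int(1+|\partial u|+|\nabla u|).
$$
We sum over the $d+1$ derivatives and apply Gronwall's lemma. The initial terms are bounded by \eqref{A1} and \eqref{init}.
\end{proof}

\section{The main results}\label{sec:main}

We begin with the estimate that needs no sign condition.

\begin{theorem}[Arbitrary drift and growth]\label{th:general}
Assume \eqref{A1}--\eqref{A3}. There is a distributional solution $(u_\infty,p_\infty)$ of \eqref{hs} such that, for all $m\ge2$,
$$
\|u_m-u_\infty\|_{C([0,T];L^1)}+\|p_m-p_\infty\|_{L^1(Q_T)}\le C\Big(\frac{\ln m}{m}\Big)^{1/2}.
$$
\end{theorem}

Set $h:=g-p\,\partial_pg$. We call $(V,G)$ \emph{compressive} if, on each compact subset of $\R^d\times[0,T]\times[0,\infty)$, there is $K'>0$ such that
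\begin{equation}\label{C}
|\nabla V|^2+|\Delta V|^2+|\nabla_xg|^2+(\partial_tg+V\cdot\nabla_xg)^-\le K'h .
\end{equation}
In particular $h\ge0$.

\begin{remark}\label{rem:examples}
Condition \eqref{C} holds whenever $h>0$. This covers:
\begin{enumerate}[\rm (i)]
\item $G=0$ and $V=-\nabla\Psi$ with $\Delta\Psi>0$, as in \cite{AlKiYa14};
\item $G=G(x,t)$ with $G>\Div V$, as in \cite{KiPoWo19};
\item $V=0$ and $G=G(p)$ with $G-pG'>0$, a condition from \cite{PeQuVa14}.
\end{enumerate}
It also holds for $V=0$ and any smooth $G=G(x)\ge0$, since then $|\nabla G|^2\le CG$ locally. The mesa problem is the case $G=0$.
\end{remark}

\begin{theorem}[Optimal rate]\label{th:sharp}
Assume \eqref{A1}--\eqref{A3} and \eqref{C}. Then, for all $m\ge2$,
$$
\|u_m-u_\infty\|_{C([0,T];L^1)}+\|p_m-p_\infty\|_{L^1(Q_T)}\le C\,\frac{\ln m}{m}.
$$
\end{theorem}

When $G=0$, mass is conserved and we can use the distances of \cite{AlKiYa14,DaDePe23,DaMeSa24}.

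\begin{theorem}[Rates in $W_2$ and $\dot H^{-1}$]\label{th:wass}
Assume \eqref{A1}--\eqref{A3} and $G=0$. Then, for all $m\ge2$ and $t\in[0,T]$,
$$
W_2\big(u_m(t),u_\infty(t)\big)+\|u_m(t)-u_\infty(t)\|_{\dot H^{-1}}\le C
\begin{cases}
(\ln m/m)^{3/4} & \text{in general,}\\
\ln m/m & \text{under \eqref{C}.}
\end{cases}
$$
\end{theorem}

\begin{remark}
The rate $\ln m/m$ is attained by an example satisfying \eqref{C}; see Proposition \ref{prop:log}. In addition, the density never converges faster than $1/m$ in $L^1$ unless $p_\infty\equiv0$; see Proposition \ref{prop:lower}.
\end{remark}

\begin{remark}
If $u_m$ starts from an admissible datum $u_{0,m}$, then by \eqref{stab} Theorems \ref{th:general} and \ref{th:sharp} hold with the extra term $C\|u_{0,m}-u_0\|_{L^1}$.
\end{remark}

\subsection*{Further comments and open problems}

\subsubsection*{{\rm A.} Expanding regions}
If $g$ changes sign, the optimal rate remains open. Our proof of Theorem \ref{th:sharp} breaks down at small positive local minima of the pressure in the region $g<0$.

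\subsubsection*{{\rm B.} The logarithm}
The example in Proposition \ref{prop:log} has $h=0$. If $h>0$ and $p_\infty\not\equiv0$, we only know that the $L^1$-error of the density lies between $c/m$ and $C\ln m/m$.

\subsubsection*{{\rm C.} The hypotheses}
We ask for more regularity of $V$ and $u_0$ than the weak-norm estimates of \cite{DaDePe23,DaMeSa24} do. Unlike some of those in \cite{DaMeSa24}, our constants depend on $T$. On the other hand, $V$ need not be a gradient and $G$ may depend on the pressure.

\section{A change of the level variable and a Kuznetsov type lemma}\label{sec:kuz}

Let $m$, $\delta$, $\kappa$ and $w_0$ be as in \eqref{prepared}, and let $\mu,\nu\in[m,2m]$. In Sections \ref{sec:kuz}--\ref{sec:sharp}, $u$ and $v$ are the regularized solutions with exponents $\mu$ and $\nu$ and the same datum $w_0+\iota$. Their pressures are $p$ and $q$.

\subsection{The new levels}
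We set
$$
\bar u:=u\wedge\kappa,\qquad e_u:=(u-\kappa)^+,\qquad\pi_u:=(u^\mu-\kappa^\mu)^+,\qquad s:=\bar u+\pi_u .
$$
We define $\bar v$, $e_v$, $\pi_v$ and $r:=\bar v+\pi_v$ in the same way, with the exponent $\nu$. The new unknown $s$ is a Lipschitz and strictly increasing function of $u$. In terms of $s$,
$$
\bar u=s\wedge\kappa,\qquad\pi_u=(s-\kappa)^+,\qquad u^\mu=\Phi_\mu(s),\qquad e_u=E_\mu(s),
$$
where
$$
\Phi_\mu(\xi):=(\xi\wedge\kappa)^\mu+(\xi-\kappa)^+,\qquad E_\mu(\xi):=\big(\kappa^\mu+(\xi-\kappa)^+\big)^{1/\mu}-\kappa .
$$
Equation \eqref{pme} becomes
\begin{equation}\label{neweq}
\D\bar u=\Delta\Phi_\mu(s)+u\,g(x,t,p)-\D e_u .
\end{equation}
The values of $s$ and $r$ lie in the interval $(0,1+(P+1)^2)$. On this interval,
\begin{equation}\label{levels}
\Phi_\mu'=1\ \text{ for }\xi>\kappa,\qquad0\le\Phi_\mu'\le Cm^{-4}\ \text{ for }\xi<\kappa,\qquad0\le E_\mu\le C\delta .
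\end{equation}
By \eqref{close} we also have
\begin{equation}\label{pclose}
|p-\pi_u|+|q-\pi_v|\le C/m .
\end{equation}

\subsection{Freezing the level}
Let $a_\mu:=\sqrt{\Phi_\mu'}$. At a frozen level $\xi$, both diffusions become the Laplacian after the dilations $z\mapsto a_\mu(\xi)z$ and $z\mapsto a_\nu(\xi)z$. The generator of the coupled displacement $(x+a_\mu z,\,y+a_\nu z)$ is
$$
\mathcal L_\xi:=a_\mu(\xi)^2\Delta_x+2a_\mu(\xi)a_\nu(\xi)\nabla_x\cdot\nabla_y+a_\nu(\xi)^2\Delta_y .
$$
The next lemma is the second order counterpart of the linearization in \cite{AlCiJa14}. The computation goes back to \cite{CoGr99,ChPe03}, and we include it for completeness.

\begin{lemma}\label{lem:freeze}
Evaluate $u$ and $v$ at any two fixed times. For every smooth $\phi\ge0$ on $\T^2$,
$$
\iint\one_{s(x)>r(y)}\big(\Delta u^\mu(x)-\Delta v^\nu(y)\big)\phi\,\dif x\,\dif y\le\iint\!\!\int\one_{r(y)<\xi<s(x)}\,\mathcal L_\xi\phi\,\dif\xi\,\dif x\,\dif y .
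$$
\end{lemma}

\begin{proof}
Let $j_\beta\ge0$ be a smooth approximate unit supported in $(0,\beta)$, and let $H_\beta(z):=\int_{-\infty}^zj_\beta$. For a bounded function $c(\xi,\eta)$, define
$$
Q[c](x,y):=\int_0^{s(x)}\!\!\int_{r(y)}^\infty c(\xi,\eta)\,j_\beta(\xi-\eta)\,\dif\eta\,\dif\xi .
$$
The chain rule for Lipschitz functions gives
\begin{gather*}
\nabla_xQ[a_\mu(\xi)^2]=H_\beta(s-r)\nabla u^\mu,\qquad\nabla_yQ[a_\nu(\eta)^2]=-H_\beta(s-r)\nabla v^\nu,\\
\nabla_x\cdot\nabla_yQ[a_\mu(\xi)a_\nu(\eta)]=-j_\beta(s-r)\,a_\mu(s)a_\nu(r)\,\nabla s\cdot\nabla r .
\end{gather*}
Integrating by parts, we obtain
\begin{align*}
\iint H_\beta(s-r)(\Delta u^\mu-\Delta v^\nu)\phi
&=\iint\Big(Q[a_\mu(\xi)^2]\Delta_x\phi+Q[a_\nu(\eta)^2]\Delta_y\phi\Big)\\
&\quad-\iint j_\beta(s-r)\Big(|a_\mu(s)\nabla s|^2+|a_\nu(r)\nabla r|^2\Big)\phi .
\end{align*}
Since $|A|^2+|A'|^2\ge2A\cdot A'$, the last line is at most
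$$
2\iint Q[a_\mu(\xi)a_\nu(\eta)]\,\nabla_x\cdot\nabla_y\phi .
$$
Now let $\beta\downarrow0$. Then $H_\beta(s-r)\to\one_{s>r}$. Each of the three functions $Q[c]$ converges boundedly to $\int\one_{r<\xi<s}\,c(\xi,\xi)\,\dif\xi$, by continuity of translations in $L^1$.
\end{proof}

\subsection{The Kuznetsov type lemma}
Let $\eps\in[1/m,1]$ and $\tau\in[0,\eps]$. In the double integrals below, $u$ is evaluated at $(x,t)$ and $v$ at $(y,t+\tau)$. We put
$$
\phi(x,y):=\zeta(x)\varrho_\eps(x-y),\qquad H:=\one_{s(x,t)>r(y,t+\tau)},
$$
and
\begin{equation}\label{defE}
\E(t_1,\tau):=-\int_0^{t_1}\!\!\iint H\,\big(\D e_u-\D e_v\big)\,\phi\,\dif x\,\dif y\,\dif t .
\end{equation}
The quantities to be estimated are
$$
Y(t):=\int_\T(u-v)^+(x,t)\,\dif x,\qquad\Pi(t):=\int_\T(u^\mu-v^\nu)^+(x,t)\,\dif x .
$$

\begin{lemma}[Kuznetsov type lemma]\label{lem:kuz}
For all $t_1\in[0,T]$,
$$
Y(t_1)+\int_0^{t_1}\Pi\,\dif t\le C\int_0^{t_1}Y\,\dif t+C(\eps+\delta)+\E(t_1,\tau).
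$$
\end{lemma}

\begin{proof}
Let $k_\eps:=\eps^{-d}\one_{|x-y|\le\eps}$, and set
$$
F(t):=\iint(\bar u-\bar v)^+\phi,\qquad\tilde F(t):=\iint(\bar u-\bar v)^+k_\eps .
$$

\step{1}{Removing the doubling.}
We use Lemma \ref{lem:bv}, the bound $e_u\le C\delta$, and the fact that $u$ and $v$ have the same datum. They give
\begin{equation}\label{undouble}
F(0)\le C\eps,\qquad Y(t)\le F(t)+C(\eps+\delta),\qquad\tilde F(t)\le C(Y(t)+\eps).
\end{equation}
Since $|u^\mu-\pi_u|$ and $|v^\nu-\pi_v|$ are at most $m^{-5}$, the same lemma gives
\begin{equation}\label{undouble2}
\int_0^{t_1}\Pi\,\dif t\le\int_0^{t_1}\!\!\iint(\pi_u-\pi_v)^+\varrho_\eps(x-y)\,\dif x\,\dif y\,\dif t+C\eps .
\end{equation}

\step{2}{The transport terms.}
The function $H$ differs from $\one_{\bar u>\bar v}$ only where $\bar u=\bar v$. On that set, all first derivatives of the Lipschitz function $\bar u-\bar v$ in $(x,y,t)$ vanish almost everywhere. Hence, with $V':=V(y,t+\tau)$,
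$$
(\partial_t+V\cdot\nabla_x+V'\cdot\nabla_y)(\bar u-\bar v)^+=H(\D\bar u-\D\bar v).
$$
On the support of $\phi$ we have $|V-V'|\le C\eps$. Therefore $|\Div_x(V\phi)+\Div_y(V'\phi)|\le Ck_\eps$, and
$$
F'\le\iint H(\D\bar u-\D\bar v)\phi+C\tilde F .
$$
We insert \eqref{neweq} and its analogue for $v$. It remains to treat the diffusion and growth terms.

\step{3}{The diffusion terms.}
We apply Lemma \ref{lem:freeze} and use \eqref{levels}. For $\xi>\kappa$,
$$
\mathcal L_\xi\phi=(\nabla_x+\nabla_y)\cdot(\nabla_x+\nabla_y)\phi=\Delta\zeta(x)\,\varrho_\eps(x-y).
$$
For $\xi<\kappa$, we have $|\mathcal L_\xi\phi|\le Cm^{-4}\eps^{-2}k_\eps\le Ck_\eps$. The parts of the interval $\{r<\xi<s\}$ above and below $\kappa$ have lengths $(\pi_u-\pi_v)^+$ and $(\bar u-\bar v)^+$. Moreover $\pi_u=0$ outside $B$, and $\Delta\zeta\le-1$ in $B$. Thus
$$
\iint H(\Delta u^\mu-\Delta v^\nu)\phi\le-\iint(\pi_u-\pi_v)^+\varrho_\eps(x-y)+C\tilde F .
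$$

\step{4}{The growth terms.}
Where $H=1$, we have $\bar u\ge\bar v$ and $\pi_u\ge\pi_v$. There $|u-v|\le(\bar u-\bar v)^++C\delta$, and $q-p\le C/m$ by \eqref{pclose}. As $g$ is Lipschitz and nonincreasing in $p$,
$$
H\big(u\,g(x,t,p)-v\,g(y,t+\tau,q)\big)\le C\big((\bar u-\bar v)^++\delta+\eps\big).
$$

\step{5}{Conclusion.}
Steps {\bf 2}--{\bf 4} show that
$$
F'+\iint(\pi_u-\pi_v)^+\varrho_\eps(x-y)\le C(\tilde F+\eps+\delta)-\iint H(\D e_u-\D e_v)\phi .
$$
We integrate over $(0,t_1)$ and use \eqref{undouble} and \eqref{undouble2}.
\end{proof}

\section{Arbitrary drift and growth}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{th:general}]
We first bound the average of $\E$ in $\tau$, and then pass to the limit.

\step{1}{Estimate of $\E$.}
Take $\vartheta\in C_c^\infty(0,\eps)$ with $\vartheta\ge0$, $\int\vartheta=1$ and $|\vartheta'|\le C\eps^{-2}$. Write $t'=t+\tau$, and regard $(x,t)$ and $(y,t')$ as independent variables. Since $E_\mu$ and $E_\nu$ are Lipschitz and nondecreasing, we have almost everywhere
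$$
H\,\D e_u=\D_{x,t}\big(E_\mu(s)-E_\mu(r)\big)^+,\qquad-H\,\D e_v=\D_{y,t'}\big(E_\nu(s)-E_\nu(r)\big)^+ .
$$
By \eqref{levels}, the two functions being differentiated are bounded by $C\delta$. We insert these identities in \eqref{defE}, multiply by $\vartheta(t'-t)$, integrate in $t'$, and integrate by parts. The boundary terms at $t=0$ and $t=t_1$ are at most $C\delta$. The first derivatives of $\phi(x,y)\vartheta(t'-t)$ have $L^1$-norm at most $C/\eps$. Hence
$$
\Big|\int\E(t_1,\tau)\vartheta(\tau)\,\dif\tau\Big|\le C\delta/\eps .
$$

\step{2}{Comparison of two exponents.}
We average Lemma \ref{lem:kuz} against $\vartheta$ and choose $\eps=\sqrt\delta$. Gronwall's lemma gives
$$
\sup_{t\le T}Y+\int_0^T\Pi\,\dif t\le C\sqrt\delta .
$$
The same bound holds with $u$ and $v$ exchanged. We let $\iota\downarrow0$. Then we use \eqref{stab} to replace the datum $w_0$ by $u_0$, and \eqref{close} to replace $u^\mu$ and $v^\nu$ by the pressures. These replacements cost $C\delta$. With $\sigma=\frac12$, we have shown that for $m\ge m_0$ and $\mu,\nu\in[m,2m]$,
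\begin{equation}\label{cauchy}
\|u_\mu-u_\nu\|_{C([0,T];L^1)}+\|p_\mu-p_\nu\|_{L^1(Q_T)}\le C\delta_m^\sigma .
\end{equation}

\step{3}{Passage to the limit.}
Since $\delta_{2^jm}\le(1+j)2^{-j}\delta_m$, we can sum \eqref{cauchy} along $m,2m,4m,\dots$. It follows that $(u_m,p_m)$ converges in $C([0,T];L^1)\times L^1(Q_T)$, and that its distance to the limit $(u_\infty,p_\infty)$ is at most $C\delta_m^\sigma$. For $2\le m\le m_0$ this bound follows from Lemma \ref{lem:bounds}. The convergence is strong and bounded, and \eqref{close} holds. We may therefore pass to the limit in \eqref{pme} and obtain \eqref{hs}.
\end{proof}

\section{The compressive case}\label{sec:sharp}

We now assume \eqref{C}. The aim is to bound $\E$ by $C\delta$ without doubling the time variable.

\subsection{A weighted Aronson--B\'enilan estimate}
Let
$$
N:=-\Delta p-g(x,t,p).
$$
From \eqref{pme} we get
\begin{equation}\label{Du}
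\D u=-uN+\nabla u\cdot\nabla p\ge-uN .
\end{equation}
So we need an upper bound for $N$.

\begin{lemma}\label{lem:ab}
Let $0<\theta\le\frac12$. If $\iota$ is small enough, depending also on $\theta$, then
$$
p^\theta N\le\frac{C}{m\sqrt\theta}\qquad\text{on }\T\times[0,T].
$$
\end{lemma}

\begin{proof}
Let $\gamma:=\mu-1$. The computation in Appendix \ref{app} gives
\begin{equation}\label{eqN}
\partial_tN\le\gamma\Delta(pN)+(2\nabla p-V)\cdot\nabla N+\gamma\,p\,\partial_pg\,N+S,
\end{equation}
where
$$
S:=\tfrac12|\nabla V|^2+|\Delta V+2\nabla_xg|\,|\nabla p|+(\partial_tg+V\cdot\nabla_xg)^- .
$$
Let $(x_0,t_0)$ be a maximum point of $Z:=p^\theta N$. We may assume that $N>0$ there. Recall that outside $B$, $p$ tends to zero uniformly as $\iota\downarrow0$.

\step{1}{The case $t_0=0$.}
If $x_0\in B$, then $g(x_0,0,0)=h(x_0,0,0)\ge0$. By \eqref{init}, $N\le|\Delta p|+Cp\le C/m$. If $x_0\notin B$, then $N\le C$, and $Z\le Cp^\theta\le1/m$ for small $\iota$.

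\step{2}{The inequality at a maximum with $t_0>0$.}
At $(x_0,t_0)$ we have $\partial_tZ\ge0$, $\nabla Z=0$ and $\Delta Z\le0$. Hence $\nabla N=-\theta N\nabla p/p$, and
$$
p^\theta\Delta(pN)=p^\theta\Delta(p^{1-\theta}Z)\le p^\theta Z\,\Delta p^{1-\theta}=(1-\theta)Z\Big(-N-g-\theta\frac{|\nabla p|^2}{p}\Big).
$$
By \eqref{pressure}, $\partial_tp/p=-\gamma N+(|\nabla p|^2-V\cdot\nabla p)/p$. We insert these relations and \eqref{eqN} in
$$
0\le\partial_tZ=p^\theta\partial_tN+\theta Z\,\partial_tp/p .
$$
The terms containing $V\cdot\nabla p$ cancel. We drop the term $-\theta Z|\nabla p|^2/p$ and divide by $p^\theta$ to obtain
\begin{equation}\label{atmax}
\gamma N\Big(N+(1-\theta)g-p\,\partial_pg+\theta(1-\theta)\frac{|\nabla p|^2}{p}\Big)\le S .
\end{equation}

\step{3}{The case $t_0>0$ and $x_0\in B$.}
Put $\Lambda:=h+\theta|\nabla p|^2/p\ge0$. Since
$$
(1-\theta)g-p\,\partial_pg=(1-\theta)h-\theta p\,\partial_pg\ge h/2,
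$$
the left-hand side of \eqref{atmax} is at least $\gamma N(N+\Lambda/2)$. By \eqref{C}, Young's inequality and $p\le P+1$,
$$
S\le C\big(h+\sqrt h\,|\nabla p|\big)\le C\theta^{-1/2}\Lambda .
$$
As $N>0$, this forces $\Lambda>0$ and $N\le C/(\gamma\sqrt\theta)$. The desired bound on $Z$ follows.

\step{4}{The case $t_0>0$ and $x_0\notin B$.}
Condition \eqref{C} may fail here because of the cut-off. However, $|g|\le C_1$ for some constant $C_1$, and
$$
S\le C(1+|\nabla p|)\le C\theta^{-1/2}\big(1+\theta|\nabla p|^2/p\big).
$$
By \eqref{atmax}, either $N\le C_1+1$ or $N\le C/(\gamma\sqrt\theta)$. In both cases $Z\le C\theta^{-1/2}p^\theta\le1/m$ for small $\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
We take $\theta=1/\ln m$ in Lemma \ref{lem:ab}. On the set $\{u>\kappa\}$ we have $p\ge\kappa^{2m}=m^{-10}$, and so $p^\theta\ge e^{-10}$. By \eqref{Du},
$$
\D e_u=\one_{u>\kappa}\,\D u\ge-C\,\frac{\sqrt{\ln m}}{m}\ge-C\delta\qquad\text{almost everywhere.}
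$$
On the other hand, $0\le e_u\le C\delta$ implies
$$
\int_0^T\!\!\int_\T\D e_u=\Big[\int_\T e_u\Big]_0^T-\int_0^T\!\!\int_\T e_u\Div V\le C\delta .
$$
Since $|a|=a+2a^-$, we conclude that
$$
\int_0^T\!\!\int_\T|\D e_u|\le C\delta .
$$
The same bound holds for $v$. Hence $|\E(t_1,0)|\le C\delta$ for all $t_1\le T$.

We apply Lemma \ref{lem:kuz} with $\tau=0$ and $\eps=\delta$, followed by Gronwall's lemma. This gives $\sup_{t\le T}Y+\int_0^T\Pi\,\dif t\le C\delta$. Steps {\bf 2} and {\bf 3} of Section \ref{sec:general} now yield \eqref{cauchy} with $\sigma=1$, and the theorem. \qed

\section{Estimates in the Wasserstein distance}\label{sec:wass}

Here $G=0$. We differentiate $W_2^2$ along the two flows, as is usual for gradient flows; compare \cite{DaMeSa24}. The new point is that the remainder is controlled by $\delta$ times the difference of the pressures, which we have already estimated.

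\begin{proof}[Proof of Theorem \ref{th:wass}]
Let $m\ge m_0$, $\delta=\delta_m$ and $m\le\mu\le\nu\le2m$. In this proof, $u$ and $v$ are the regularized solutions with exponents $\mu$ and $\nu$ and the common datum $u_0*\varrho_\lambda+\iota$, where $0<\lambda<1$. Their pressures are again $p$ and $q$. Let $\mathcal W(t):=W_2^2(u(t),v(t))$, computed on $\T$.

\step{1}{The derivative of $\mathcal W$.}
By \cite{Cor99}, the optimal map $\mathcal T$ from $u(t)$ to $v(t)$ is a smooth diffeomorphism. Moreover $\mathcal T-\mathrm{id}$ is periodic, $\nabla\mathcal T$ is symmetric and positive definite, and $u=(v\circ\mathcal T)\det\nabla\mathcal T$. The two densities solve continuity equations with velocities $V-\nabla p$ and $V-\nabla q$. By \cite[Section 5.3]{San15}, for almost every $t$,
\begin{align*}
\tfrac12\mathcal W'&=\int u\,(x-\mathcal T)\cdot\big((V-\nabla p)-(V-\nabla q)\circ\mathcal T\big)\\
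&\le C\mathcal W+\int\nabla u^\mu\cdot(\mathcal T-\mathrm{id})+\int\nabla v^\nu\cdot(\mathcal T^{-1}-\mathrm{id}).
\end{align*}
We integrate by parts and use $\tr M-d\ge\ln\det M$ for positive definite $M$. We then change variables by $\mathcal T$ in the last integral. With $X:=u^{\mu-1}$ and $X':=v^{\nu-1}\circ\mathcal T$, this gives
\begin{equation}\label{dW}
\tfrac12\mathcal W'\le C\mathcal W+\int u\,(X-X')\ln\frac{v\circ\mathcal T}{u}.
\end{equation}

\step{2}{Passing from densities to pressures.}
Let $b:=\frac1{\mu-1}-\frac1{\nu-1}$, so that $0\le b\le2/m$. Then
$$
(X-X')\ln\frac{v\circ\mathcal T}{u}=\frac{(X-X')(\ln X'-\ln X)}{\nu-1}+b\,(X'-X)\ln X .
$$
The first term on the right is nonpositive. If $X\ge m^{-2}$, the second is at most $C\delta|X-X'|$. If $X<m^{-2}$, it is at most $bX|\ln X|\le C\delta^2$.

The displacement interpolants between $u$ and $v$ are bounded by $\max(\|u\|_\infty,\|v\|_\infty)$; see \cite{McC97}. We write $v^{\nu-1}\circ\mathcal T-v^{\nu-1}$ as an integral along segments and apply the Cauchy--Schwarz inequality. This gives
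$$
\int u\,|X-X'|\le C\|u^{\mu-1}-v^{\nu-1}\|_{L^1}+C\|\nabla q\|_{L^2}\mathcal W^{1/2}.
$$
Since $u^{\mu-1}=p+O(1/m)$ and $v^{\nu-1}=q+O(1/m)$, inequality \eqref{dW} becomes
$$
\mathcal W'\le C\mathcal W+C\delta^2\big(1+\|\nabla q\|_{L^2}^2\big)+C\delta\|p-q\|_{L^1}.
$$

\step{3}{Conclusion.}
We have $\mathcal W(0)=0$. We apply Gronwall's lemma and \eqref{energy}, and then let $\iota\downarrow0$ and $\lambda\downarrow0$. The limits are supported in $B_R$, where the distances of $\T$ and $\R^d$ agree. By \eqref{cauchy},
$$
\sup_{t\le T}W_2^2\big(u_\mu(t),u_\nu(t)\big)\le C\delta^2+C\delta\|p_\mu-p_\nu\|_{L^1(Q_T)}\le C\delta^{1+\sigma}.
$$
Here $\sigma=\frac12$ in general, and $\sigma=1$ under \eqref{C}. Summing along $m,2m,4m,\dots$ gives the bound in $W_2$. The bound in $\dot H^{-1}$ follows from Loeper's inequality \cite{Loe06}, which reads
$$
\|u-v\|_{\dot H^{-1}}\le\max(\|u\|_\infty,\|v\|_\infty)^{1/2}\,W_2(u,v). \qedhere
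$$
\end{proof}

\section{Optimal example}\label{sec:optim}

We first show that the logarithm cannot be removed from Theorems \ref{th:sharp} and \ref{th:wass}.

\begin{proposition}\label{prop:log}
Let $V=0$, $G=0$ and $u_0=\one_{B_1}$, so that \eqref{C} holds. There is $c>0$ such that, for all large $m$, each of the quantities
$$
\|u_m(T)-u_\infty(T)\|_{L^1},\qquad\|p_m-p_\infty\|_{L^1(Q_T)},\qquad W_2\big(u_m(T),u_\infty(T)\big)
$$
is at least $c\ln m/m$.
\end{proposition}

\begin{proof}
We compare with a Barenblatt solution. Let
$$
\bar p:=\tfrac12A(t)\big(\ell(t)^2-|x|^2\big)^+,\qquad A(t):=\frac1{1+d(m-1)t},\qquad\ell'=A\ell,\quad\ell(0)=3 .
$$
This function solves \eqref{pressure} where it is positive, and it lies above $p_m$ at $t=0$. Hence $p_m\le CA(t)$. It follows that $p_\infty=0$, and then $u_\infty=u_0$ by \eqref{hs}. It also follows that, for large $m$,
$$
u_m(\cdot,T)\le(C/m)^{1/(m-1)}\le1-\delta_m/2 .
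$$
Integrating $u_0-u_m(T)$ over $B_1$ gives the first bound.

For the other two, consider
$$
J:=\int(|x|^2-1)\big(u_m(x,T)-u_0(x)\big)\,\dif x .
$$
The integrand is nonnegative outside $B_1$, so $J\ge\frac12\delta_m\int_{B_1}(1-|x|^2)\,\dif x$. The equation and the bound $u_m\le1$ give
$$
J=2d\int_{Q_T}u_m^m\le2d\,\|p_m\|_{L^1(Q_T)} .
$$
Finally, $J\le CW_2(u_m(T),u_0)$, because both densities are supported in $B_R$.
\end{proof}

The exponent $1$ is optimal for every solution that develops a pressure.

\begin{proposition}\label{prop:lower}
Assume \eqref{A1}--\eqref{A3}. Then
$$
\liminf_{m\to\infty}\ m\,\|u_m-u_\infty\|_{L^1(Q_T)}\ge\int_{\{p_\infty>0\}}|\ln p_\infty|\,\dif x\,\dif t ,
$$
and the right-hand side is positive unless $p_\infty\equiv0$.
\end{proposition}

\begin{proof}
Take a sequence along which the lower limit is attained and $p_m\to p_\infty$ almost everywhere. Where $p_\infty>0$ we have $u_\infty=1$, and
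$$
m(u_m-1)=m\Big(\big(\tfrac{m-1}mp_m\big)^{1/(m-1)}-1\Big)\to\ln p_\infty .
$$
The inequality now follows from Fatou's lemma. By \eqref{energy}, $p_\infty(\cdot,t)\in H^1(\R^d)$ for almost every $t$. A function in $H^1(\R^d)$ that takes only the values $0$ and $1$ must vanish, which proves the last claim.
\end{proof}

\appendix
\section{Proof of \eqref{eqN}}\label{app}

With $\gamma=\mu-1$, equation \eqref{pressure} reads
$$
\partial_tp=-\gamma pN+|\nabla p|^2-V\cdot\nabla p .
$$
Taking the Laplacian, we get
$$
\partial_t\Delta p=-\gamma\Delta(pN)+(2\nabla p-V)\cdot\nabla\Delta p+2|\nabla^2p|^2-2\nabla V:\nabla^2p-\Delta V\cdot\nabla p .
$$
By the definition of $N$,
$$
\partial_tN=-\partial_t\Delta p-\partial_tg-\partial_pg\,\partial_tp,\qquad\nabla\Delta p=-\nabla N-\nabla_xg-\partial_pg\,\nabla p .
$$
Combining these identities, we find
\begin{align*}
\partial_tN&=\gamma\Delta(pN)+(2\nabla p-V)\cdot\nabla N+\gamma\,p\,\partial_pg\,N\\
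&\quad-2|\nabla^2p|^2+2\nabla V:\nabla^2p+(\Delta V+2\nabla_xg)\cdot\nabla p\\
&\quad-(\partial_tg+V\cdot\nabla_xg)+\partial_pg\,|\nabla p|^2 .
\end{align*}
The last two lines add up to at most $S$, because $\partial_pg\le0$ and
$$
-2|\nabla^2p|^2+2\nabla V:\nabla^2p\le\tfrac12|\nabla V|^2 .
$$

\end{document}
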